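\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\def\var{\varepsilon}
\def\ddj{\dot\Delta_j}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\dv}{div}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Global solutions and second-order relaxation limit of the Jin-Xin model beyond the $L^p$-$L^2$ framework}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the diffusively scaled Jin-Xin system in $\R^d$, $d\geq1$, with relaxation parameter $\var$. First, we prove global well-posedness, uniformly in $\var$, for data that are small in $BMO^{-1}$ and locally regular at scale $\var$. For scalar laws and small $\var$, we remove both smallness and decay at infinity by establishing an asymptotic maximum principle in every dimension. Next, we show that the $L^p$-$L^2$ existence theorem of Crin-Barat, Shou and Zhang holds exactly for $1\leq p\leq4$, whatever the dimension. Finally, we obtain global error bounds of the optimal order $\var^2$ for ill-prepared data. For data decaying like $L^q$ functions with $\frac{d}{d-1}\leq q<d$, the error gains a factor $\var^2/t$ over the solution, in place of the known factor $\var/\sqrt t$.
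\end{abstract}

\noindent\textbf{AMS Subject Classification:} 35B25; 35B50; 35L45; 35K55

\section{Introduction}
\subsection{Presentation of the model}
Jin and Xin \cite{JX} proposed to approximate conservation laws by semilinear hyperbolic systems with a stiff source. In the diffusive scaling \cite{JL}, their model is
\begin{equation}\label{JX}
\partial_tu+\sum_{i=1}^d\partial_iv_i=0,\qquad \var^2\partial_tv_i+a_i\partial_iu+v_i=f_i(u),\quad i=1,\dots,d.
\end{equation}
Here $x\in\R^d$, the unknowns $u$ and $v_i$ take values in $\R^n$, and $a_i>0$. The flux $f=(f_1,\dots,f_d)$ is smooth and, unless stated otherwise, $f(0)=0$ and $f'(0)=0$. The formal limit as $\var\to0$ is
\begin{equation}\label{VCL}
\partial_tu^*+\dv f(u^*)=\sum_{i=1}^da_i\partial_i^2u^*.
\end{equation}

In one dimension, the principal part of \eqref{JX} can be diagonalized. Natalini \cite{Na1} derived from this a comparison principle for scalar laws, and Serre \cite{Se} obtained invariant domains for systems. Bianchini \cite{Bi} proved decay and convergence estimates for small data, uniformly in $\var$. In several dimensions, comparison principles are available for diagonal kinetic models \cite{Na2,BGN}, but \eqref{JX} is not of this type.

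For $d\geq2$, Crin-Barat and Shou \cite{CS} justified the limit for small data in $L^2$-based Besov spaces. The closest work to ours is that of Crin-Barat, Shou and Zhang \cite{CSZ}. They construct small global solutions with low frequencies in $\dot B^{d/p-1}_{p,1}\cap\dot B^{d/p}_{p,1}$ and high frequencies in $\dot B^{d/2}_{2,1}$, provided that
\begin{equation}\label{oldp}
1\leq p\leq4\quad\text{and}\quad\Big|\frac1p-\frac12\Big|\leq\frac1d.
\end{equation}
If also $2\leq p\leq2d$, they prove an $\mathcal O(\var)$ error bound and show that the error gains a factor $\var(1+t)^{-1/2}$ over the solution. A similar restriction on $p$ appears in the work of Crin-Barat and Danchin \cite{CD}. For the damped Euler system, Crin-Barat and Song \cite{CSo} reached $2\leq p<\infty$ by adding intermediate frequency ranges, and Zhang, Sui and Li \cite{ZSL} considered $p<2$.

We address three questions left open by these works: how large the data space can be, whether smallness is needed, and what the true size of the error is.

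\subsection{Main results}
We measure regularity only on balls of radius $\var$. Let $B^{d/2}_{2,1}(B_1)$ be the space of restrictions to the unit ball, with the quotient norm, and set
\[
[g](x)\triangleq\|g(x+\var\,\cdot)\|_{B^{d/2}_{2,1}(B_1)},\qquad |g|_p\triangleq\|[g]\|_{L^p(\R^d)},\quad 1\leq p\leq\infty.
\]
The norm is normalized so that $|g(x)|\leq[g](x)$. For functions with frequencies $|\xi|\lesssim1/\var$, one has $|g|_p\sim\|g\|_{L^p}$. We write $U=(u,\var v)$. A \emph{solution} on $[0,T]$ is a distributional solution that is continuous in time with values in $B^{d/2}_{2,1,{\rm loc}}$ and has $\sup_{[0,T]}|U|_\infty<\infty$.

Fix an integer $k_0$ and put $J=-\lfloor\log_2\var\rfloor+k_0$. The splitting $g=g^\ell+g^h$ at frequency $2^J$, the Carleson norm $\cC$ and the space $BMO^{-1}$ are recalled in Section \ref{sec2}.

Our first result concerns general systems.

\begin{Thm}\label{T1}
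Let $d,n\geq1$ and $M>0$. There is $\eta>0$, independent of $\var>0$, such that if
\begin{equation}\label{data1}
|u_0|_\infty+\var|v_0^h|_\infty+\var^2|\dv v_0^\ell|_\infty\leq M,\qquad \cE_0\triangleq\|u_0\|_{BMO^{-1}}+\var|U_0|_\infty\leq\eta,
\end{equation}
then \eqref{JX} has a unique global solution. With $C$ independent of $\var$, it satisfies
\[
\sup_{t\geq0}|u(t)|_\infty\leq CM,\qquad \sup_{t\geq0}\sqrt{t+\var^2}\,|U(t)|_\infty+\cC(u)\leq C\cE_0.
\]
\end{Thm}

For scalar laws, neither smallness nor decay is needed.

\begin{Thm}\label{T2}
Let $d\geq1$, $n=1$, and let $f$ be any smooth flux. Given $M>0$ and $0<\beta\leq1$, there are $\var_0,C>0$ with the following property. If $\var\leq\var_0$ and $|U_0|_\infty\leq M$, then \eqref{JX} has a unique global solution, $\sup_{t\geq0}|U(t)|_\infty\leq C$, and
\begin{equation}\label{maxp}
\inf u_0-\beta\leq u(t,x)\leq\sup u_0+\beta\qquad\text{for all }t\geq C\var^2,\ x\in\R^d.
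\end{equation}
\end{Thm}

Next, we determine the exact range of \cite[Theorem 1.2]{CSZ}. Set
\[
\|g\|_{\BB^s}\triangleq\sum_{j\leq J}2^{j(\frac dp+s)}\|\ddj g\|_{L^p}+\var^{-s}\|g\|^h,\qquad \|g\|^h\triangleq\sum_{j\geq J-1}2^{j\frac d2}\|\ddj g\|_{L^2}.
\]
The norms of the data and of the solution in that theorem are, with time norms taken on $\R_+$,
\begin{align*}
\cX_{p,0}&=\sum_{s=0,1}\big(\|u_0\|_{\BB^{s-1}}+\var^2\|v_0\|_{\BB^s}\big),\\
\cX_p&=\sum_{s=0,1}\big(\|u\|_{\widetilde L^\infty(\BB^{s-1})}+\|u\|_{L^1(\BB^{s+1})}+\var^2\|v\|_{\widetilde L^\infty(\BB^s)}+\|v\|_{L^1(\BB^s)}\big).
\end{align*}

\begin{Thm}\label{T3}
Let $d\geq1$ and $\var>0$.
\begin{itemize}
\item[(i)] Let $n\geq1$ and $1\leq p\leq4$. There are $\eta_1,C>0$, independent of $\var$, such that if $\cX_{p,0}\leq\eta_1$, then \eqref{JX} has a unique global solution. It belongs to $C(\R_+;\BB^{-1}\times\BB^0)$ and satisfies $\cX_p\leq C\cX_{p,0}$.
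\item[(ii)] Let $p>4$, $n=1$ and $f(u)=(u^2,0,\dots,0)$. There are data with arbitrarily small $\cX_{p,0}$ whose solution satisfies $\sup_{0\leq t\leq T}\|U(t)\|^h=\infty$ for every $T>0$.
\end{itemize}
\end{Thm}

Finally, we turn to the relaxation limit. For $1\leq q\leq p\leq\infty$, put
\[
\omega_p(t)\triangleq(1+t)^{-\frac d2(\frac1q-\frac1p)},\qquad \Lambda\triangleq1+\sum_{1\leq2^j\leq1/\var}\|\ddj u_0\|_{L^{\max\{q,d\}}\cap L^\infty}.
\]
If $q<d$, let $\gamma=\min\{1,\frac12+\frac d2(1-\frac1q)\}$. If $q\geq d$, fix any $\gamma\in[0,\frac12)$.

\begin{Thm}\label{T4}
Let $d,n\geq1$, $0<\var\leq1$, $1\leq q\leq\infty$ and $|U_0|_q+|U_0|_\infty\leq M$. Let $u^*$ solve \eqref{VCL} with datum $u_0^*=u_0-\var^2\dv e^{\var^2\Delta}v_0$, where $\Delta=\sum_ia_i\partial_i^2$. Assume one of the following:
\begin{itemize}
\item[(a)] $\cE_0$ is small enough, depending on $M$ and $\gamma$;
\item[(b)] $q<d$, the solution $u^*$ is global with $\|u^*(t)\|_{L^p}\leq M\omega_p(t)$ for $p=q,\infty$, and $\var$ is small enough, depending on $M$ and $q$.
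\end{itemize}
Then the solution of \eqref{JX} is global. For all $t>0$ and $q\leq p\leq\infty$,
\begin{align}
|U(t)|_p&\leq C\omega_p(t),\label{decay}\\
|(u-u^*)(t)|_p&\leq C\Lambda\var^2\,(t^{-1}+t^{-\gamma})\,\omega_p(t),\label{rate}
\end{align}
with $C$ independent of $t$ and $\var$. The theorem also holds with $u_0^*=u_0$, if in \eqref{rate} one replaces $\Lambda$ by $\Lambda+|v_0|_q+|v_0|_\infty$ and $\gamma$ by $\min\{\gamma,\frac12\}$.
\end{Thm}

\subsection{Comments on the main results}
\begin{itemize}
\item[1.] For every $p\in[1,\infty]$, both quantities in \eqref{data1} are bounded by $C\cX_{p,0}$ (see Subsection \ref{sec33}). Thus Theorem \ref{T1} covers the data of \cite{CSZ} with no restriction on $p$. It also allows large amplitudes, and it reaches the space in which Koch and Tataru \cite{KT} solved the Navier-Stokes equations. The failure in Theorem \ref{T3}(ii) comes from the global $L^2$ norm: the solution exists but leaves the space.

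\item[2.] Theorem \ref{T2} applies to every fixed datum in $W^{d,\infty}(\R^d)$, for instance to large periodic data or curved fronts. It also has a consequence for the hyperbolic scaling $\partial_tv+a^2\nabla u=(f(u)-v)/\tau$, which a space-time dilation turns into \eqref{JX} with $\var=1/a$. For such data and large enough $a$, the solution is bounded uniformly in time and in $0<\tau\leq1/a$. We do not reach the sharp subcharacteristic threshold for $a$.

\item[3.] One always has $\Lambda\lesssim1+|\log\var|$. The data of \cite[Theorem 1.3]{CSZ} satisfy the hypotheses of Theorem \ref{T4} with $q=\infty$ and $\Lambda\lesssim1$. The same is true for $2\leq q<d$ if, as in the Lebesgue form of \cite[Theorem 1.4]{CSZ}, their exponent $p$ is at most $d$ and $U_0^\ell$ is bounded in $L^q$. For $q<2$, we ask in addition for spatial summability of the high frequencies. We do not revisit the error bounds of \cite{CSZ} in Besov norms.

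\item[4.] Neither $\var^2$ nor the value $\gamma=1$ can be improved. Take $f=0$ and $v_0=0$. At frequencies with $\sum_ia_i\xi_i^2=s/t$, the symbol of $u_0\mapsto(u-u^*)(t)$ equals $\frac{\var^2}{t}\big((s-s^2)e^{-s}+o(1)\big)$ as $t/\var^2\to\infty$.

\item[5.] Case (b) involves no smallness of the data. For $n=1$, its hypothesis on $u^*$ always holds after enlarging $M$, by the $L^q$-$L^\infty$ smoothing of viscous conservation laws \cite{CL}. For systems, \eqref{VCL} can blow up \cite{PS}. Large solutions of other relaxation systems with a small parameter are constructed in \cite{Sc,PSX}.
\end{itemize}

\subsection{Strategies of proofs}
\subsubsection{Localization of the high frequencies}
High frequencies travel at speed $1/\var$ and are damped in time $\var^2$, so they cover a distance of order $\var$. The $L^2$ structure imposed by Brenner's theorem \cite{Br} is therefore needed only at that scale. This leads to the norms $|\cdot|_p$, which are Wiener amalgam norms, and for $p=\infty$ uniformly local norms in the sense of Kato \cite{Ka}. We combine them with the splitting of the damped wave kernel into a heat part and a wave part. That splitting is due to Nishihara \cite{Ni} for $d=3$ and was made explicit in all dimensions by Sakata and Wakasugi \cite{SW}.

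\subsubsection{A Harnack inequality in place of the maximum principle}
For Theorem \ref{T2}, let $w$ be the normalized distance from $u$ to one of the barriers in \eqref{maxp}. If $w$ obeys a Harnack inequality, it stays positive for one more time step. The difficulty is to keep the Harnack constant from growing. We first prove a weak inequality of the form $w(y)\lesssim w(x)^{2/3}$ with a fixed constant. Near a point where $w$ is small, this makes the quadratic part of the flux negligible over a time of order $\log(1/w)$. That time is long enough for the linear kernel to restore the full inequality.

\subsubsection{The threshold between low and high frequencies}
The second condition in \eqref{oldp} comes from very low frequencies interacting with frequencies near $2^J$. We expand the commutator with the cut-off $\psi$ to high order. Monotonicity gives $|\partial^\alpha\psi|\lesssim\psi^{1-\kappa}$ for all $\kappa\in(0,1)$, which controls the terms of the expansion.

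\subsection{Outline of the paper}
Section \ref{sec2} contains the linear estimates and the local theory. Theorems \ref{T1}--\ref{T3} are proved in Section \ref{sec3}, and Theorem \ref{T4} in Sections \ref{sec4} and \ref{sec5}. The appendix treats the Green function and the composition estimate.

\section{Preliminaries}\label{sec2}
\noindent\textbf{Notations.} Constants may depend on $d,n,a_i,f,k_0$, but never on $\var$ or on time unless stated. We set
\[
t_\var=t+\var^2,\qquad\theta=\var t_\var^{-1/2},\qquad H_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t},\qquad\Gamma_t=H_{8t_\var}.
\]
As in \cite{CSZ}, $\chi$ is smooth, radial and non-increasing, equal to $1$ on $B(0,\frac34)$ and supported in $B(0,\frac43)$. We put $\dot S_j=\chi(2^{-j}D)$, $\ddj=\dot S_{j+1}-\dot S_j$, $g^\ell=\dot S_Jg$ and $g^h=g-g^\ell$. Elements of $\BB^s$ are required to satisfy $\|\dot S_jg\|_{L^\infty}\to0$ as $j\to-\infty$. In $\widetilde L^\infty$, the supremum in time is taken before summing over $j$.

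Dividing $x_i,v_i,f_i$ by $\sqrt{a_i}$, we assume from now on that $a_i=1$. This replaces the norms by equivalent ones and composes $\chi$ with a linear map, which affects no argument below.

\medskip\noindent\textbf{Local norms.} The embedding $H^d\subset B^{d/2}_{2,1}$ and Sobolev's inequality on balls give
\begin{equation}\label{N1}
[g](x)\lesssim\sum_{|\alpha|\leq d}\var^{|\alpha|}\sup_{B(x,2\var)}|\partial^\alpha g|,\qquad |g|_p\lesssim\sum_{|\alpha|\leq2d+1}\var^{|\alpha|}\|\partial^\alpha g\|_{L^p}.
\end{equation}
The space $B^{d/2}_{2,1}$ is an algebra, stable under smooth maps vanishing at $0$ \cite[Chapter 2]{BCD}. Hence $[gh]\lesssim[g][h]$ and, wherever $[g],[h]\leq R$,
\begin{equation}\label{N2}
[f(g)-f(h)]\leq L_R[g-h],\qquad [f(g)-f(h)]\leq C_R([g]+[h])[g-h].
\end{equation}
Only the second inequality uses $f'(0)=0$. Minkowski's inequality gives $[k*g]\leq|k|*[g]$.

If $\cT$ is a convolution operator with kernel supported in $\{|x|\leq r\}$ and symbol bounded by $1$, then
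\begin{equation}\label{N3}
[\cT g](x)\lesssim\var^{-d}\int_{|x-y|\leq r+2\var}[g](y)\,dy.
\end{equation}
To see this, take $\var=1$ and write $g=\int\phi(\cdot-y)g\,dy$, with $\phi\in C_c^\infty(B_1)$ of integral one. The function $\cT(\phi(\cdot-y)g)$ has $B^{d/2}_{2,1}$-norm at most $C[g](y)$, and it vanishes on $B(x,1)$ when $|x-y|>r+2$.

\medskip\noindent\textbf{The Koch-Tataru estimates.} Let
\[
\cC(u)^2=\sup_{x,R}R^{-d}\int_0^{R^2}\!\!\int_{B(x,R)}|u|^2,\qquad\|g\|_{BMO^{-1}}=\cC(e^{t\Delta}g),\qquad\cB_0F=-\int_0^t\dv e^{(t-s)\Delta}F(s)\,ds.
\]
We use the following facts from \cite{KT} (see also \cite{WC} for the version without the Leray projector):
\begin{equation}\label{KT}
\begin{gathered}
\sqrt t\,\|e^{t\Delta}g\|_{L^\infty}\lesssim\|g\|_{BMO^{-1}},\qquad\|\dv g\|_{BMO^{-1}}\lesssim\|g\|_{L^\infty},\\
\sup_t\sqrt t\,\|\cB_0F(t)\|_{L^\infty}+\cC(\cB_0F)\lesssim\sup_tt\|F(t)\|_{L^\infty}+\cC(|F|^{1/2})^2.
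\end{gathered}
\end{equation}

\medskip\noindent\textbf{The linear flow.} Let $\mathcal L=\var^2\partial_t^2+\partial_t-\Delta$, and define $G(t)$ by $\mathcal LG=0$, $G(0)=0$, $\var^2G'(0)={\rm Id}$. System \eqref{JX} is equivalent to
\begin{equation}\label{Duh}
U(t)=S(t)U_0+\frac1\var\int_0^tS(t-s)\big(0,f(u(s))\big)\,ds,
\end{equation}
where the blocks of $S$ are
\begin{gather*}
S_{11}=G+\var^2G',\qquad S_{12}=-\var\dv G,\qquad S_{21}=-\var\nabla G,\\
S_{22}=e^{-t/\var^2}+\nabla\dv\int_0^te^{(s-t)/\var^2}G(s)\,ds.
\end{gather*}
In particular,
\[
u=u_L+\cB f(u),\qquad u_L=S_{11}u_0+S_{12}(\var v_0),\qquad\cB F=-\int_0^t\dv G(t-s)F(s)\,ds.
\]
The next lemma is proved in the appendix.

\begin{Lemma}\label{Green}
One has $G(t)g=P(t,\cdot)*g+W(t)g$, with the following properties.
\begin{itemize}
\item[(i)] The kernel of $W(t)$ is supported in $\{|x|\leq t/\var\}$. The symbols of $W$, $\var\nabla W$, $\var^2W'$ and $\var^2\mathcal LW$ are $\mathcal O(e^{-t/3\var^2})$.
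\item[(ii)] For $l\leq1$ and $|\alpha|\leq6$, $|\partial_t^l\partial^\alpha P|\lesssim t_\var^{-l-|\alpha|/2}\Gamma_t$. If $t\geq\var^2$, then $|\partial^\alpha(P-H_t)|\lesssim\var^2t^{-1-|\alpha|/2}\Gamma_t$.
\item[(iii)] If $t\geq\var^2$ and $|x|\leq t/2\var$, then $P>0$, $|\nabla P|\lesssim\frac{|x|}tP$ and $|\partial_tP|\lesssim\big(\frac{|x|^2}{t^2}+\frac1t\big)P$.
\end{itemize}
\end{Lemma}

We write $\cT\prec m$ if $[\cT(t)g]\lesssim m(t)\,\Gamma_t*[g]$ for all $g$ and $t>0$.

\begin{Lemma}\label{Lin}
It holds that
\begin{gather}
G,\ S_{11},\ e^{t\Delta}\prec1,\qquad S_{12},\ S_{21}\prec\theta,\qquad S_{22}\prec\theta^2,\qquad\nabla e^{t\Delta}\prec t^{-1/2},\label{L1}\\
S_{11}-e^{t\Delta}\prec\theta^2,\qquad\nabla(G-e^{t\Delta})\prec\theta^2t^{-1/2},\qquad S_{12}+\var\dv e^{t_\var\Delta}\prec\theta^3.\label{L2}
\end{gather}
Moreover, for $1\leq p\leq\infty$,
\begin{gather}
|(S_{11}-e^{t\Delta})\dv g|_p\lesssim\theta^3(\var^{-1}|g|_p+|\dv g|_p),\label{L3}\\
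|(S_{11}-e^{t\Delta})g|_p\lesssim\var^2|\Delta g|_p,\qquad|(G-e^{t\Delta})g|_p\lesssim\var^2|\Delta g|_p+e^{-t/\var^2}|g|_p.\label{L4}
\end{gather}
\end{Lemma}
\begin{proof}
By scaling, let $\var=1$. Since $e^{-t/3}\mathbf 1_{|x|\leq t+2}\lesssim e^{-t/4}\Gamma_t$, inequality \eqref{N3} shows that the operators in Lemma \ref{Green}(i) are $\prec e^{-t/4}$. So is the contribution of $W$ to $S_{22}$, because
\[
\Delta\int_0^te^{s-t}W\,ds=W'(t)-e^{-t}W'(0)-\int_0^te^{s-t}\mathcal LW\,ds.
\]
The contribution of $P$ to $S_{22}$ has a kernel bounded by $C\int_0^te^{s-t}(1+s)^{-1}\Gamma_s\,ds\lesssim(1+t)^{-1}\Gamma_t$. For the heat flow and the term $e^{-t}$, we first use \eqref{N3} with $\cT={\rm Id}$, which gives $[g]\lesssim H_1*[g]$. Now \eqref{L1}--\eqref{L3} follow from Lemma \ref{Green}(ii). For $t\leq1$, the two terms of each difference are estimated separately.

The function $y=(S_{11}-e^{t\Delta})g$ solves $\mathcal Ly=-\Delta^2e^{t\Delta}g$, with $y(0)=0$ and $y'(0)=-\Delta g$. Together with $G''+G'=\Delta G$, this gives
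\[
y=-G(t)\Delta g-\int_0^t\dv G(t-s)\nabla e^{s\Delta}\Delta g\,ds,\qquad G'(t)g=e^{-t}g+\int_0^te^{s-t}G(s)\Delta g\,ds.
\]
Thus \eqref{L4} follows from \eqref{L1} and $\int_0^t(t-s)^{-1/2}s^{-1/2}ds=\pi$.
\end{proof}

\begin{Lemma}[Local theory]\label{Loc}
Assume only $f(0)=0$. Solutions of \eqref{JX} are unique, and there is $C_*=C_*(d,n)$ with the following property. Let $\varpi>0$ be a bounded function and $A\geq1$, with $[U_0]\leq\varpi$ and $\Gamma_t*\varpi\leq A\varpi$ for $t\leq T$. Let $L=L_R$ with $R=2C_*A\sup\varpi$. If $4C_*AL\sqrt T\leq1$, then the solution exists on $[0,T]$ and
\[
[U(t)]\leq2C_*A\varpi,\qquad[U(t)-S(t)U_0]\leq4C_*^2A^2L\sqrt t\,\varpi,\qquad|U(t)|_p\leq2C_*|U_0|_p.
\]
The same holds for \eqref{VCL}, with $e^{t\Delta}$ in place of $S(t)$.
\end{Lemma}
\begin{proof}
By \eqref{L1}, the local norm of the right-hand side of \eqref{Duh} is at most
\begin{equation}\label{master}
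C_*\Gamma_t*[U_0]+C_*\int_0^t(t-s)^{-1/2}\,\Gamma_{t-s}*[f(u(s))]\,ds.
\end{equation}
Hence \eqref{Duh} defines a $\frac12$-contraction on the ball of radius $2C_*A$ for the norm $\sup_{t,x}[U]/\varpi$. The $L^p$ bound is inherited from the iterates. Uniqueness follows from the same estimate for a difference and Gr\"onwall's lemma.
\end{proof}

\section{Uniform a priori estimates and global well-posedness}\label{sec3}
\subsection{Small data: proof of Theorem \ref{T1}}
Define
\[
\|u\|_X=\sup_tt_\var^{1/2}|u(t)|_\infty+\cC(u),\qquad\|F\|_Y=\sup_tt_\var|F(t)|_\infty+\cC(|F|^{1/2})^2.
\]
Since $\int_0^\infty(\var/t_\var)^2dt=1$, we have
\begin{equation}\label{neg}
\|u\|_X\lesssim\sup_t\var^{-1}t_\var|u(t)|_\infty.
\end{equation}

\emph{The linear term.} Using $S_{12}(\var v_0^\ell)=-\var^2G\dv v_0^\ell$, we get $|u_L|_\infty\lesssim M$. Let
\[
\bar u=\mathbf 1_{t\geq\var^2}\,e^{t\Delta}(u_0-\var^2\dv v_0).
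\]
By \eqref{N1} and \eqref{KT}, $\|\bar u\|_X\lesssim\cE_0$. By \eqref{L1} and \eqref{L2}, $|u_L-\bar u|_\infty\lesssim\theta^2|U_0|_\infty$. Thus \eqref{neg} gives $\|u_L\|_X\lesssim\cE_0$.

\emph{The Duhamel term.} Let $\|F\|_Y\leq1$. By \eqref{L2},
\[
|(\cB-\cB_0)F(t)|_\infty\lesssim\int_0^t\frac{\var^2\,ds}{\sqrt{t-s}\,(t-s)_\var\,s_\var}\lesssim\frac\var{t_\var}.
\]
For $t\leq2\var^2$, \eqref{L1} gives $|\cB_0F(t)|_\infty\lesssim1/\var$. For $t\geq2\var^2$, write
\[
\cB_0F(t)=e^{t\Delta/2}\cB_0F(t/2)-\int_{t/2}^t\dv e^{(t-s)\Delta}F\,ds.
\]
Then \eqref{N1}, \eqref{KT} and \eqref{L1} give $|\cB_0F(t)|_\infty\lesssim t^{-1/2}$. With \eqref{KT} and \eqref{neg}, we conclude that
\[
\|\cB F\|_X+\|\cB_0F\|_X\lesssim\|F\|_Y.
\]

\emph{The fixed point.} Take $C_0$ such that $\|u_L\|_X\leq C_0\cE_0$ and $|u_L|_\infty\leq C_0M$. On the closed set where $\|u\|_X\leq2C_0\cE_0$ and $\sup_t|u|_\infty\leq2C_0M$, inequality \eqref{N2} yields
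\[
\|f(u)-f(\tilde u)\|_Y\leq C_M\eta\|u-\tilde u\|_X,\qquad|\cB f(u)|_\infty\leq C_M\eta M\int_0^t\frac{ds}{\sqrt{(t-s)s}}.
\]
For small $\eta$, the map $u\mapsto u_L+\cB f(u)$ is therefore a contraction of this set. The second line of \eqref{Duh} defines $v$, and
\[
|\var v(t)|_\infty\lesssim\theta|U_0|_\infty+C_M\cE_0^2\int_0^t\frac{\var\,ds}{(t-s)_\var s_\var}\lesssim\cE_0t_\var^{-1/2}.
\]
Uniqueness is part of Lemma \ref{Loc}.\qed

\subsection{Large scalar data: proof of Theorem \ref{T2}}
Write $\var=\delta\lambda$. The pair $(u,\lambda v)(\lambda^2t,\lambda x)$ solves \eqref{JX} with parameter $\delta$ and flux $\lambda f$, and $|U_0|_\infty$ is unchanged. We work with this system, so that in this subsection $[\cdot]$, $G$, $S$ and $\Gamma$ refer to $\delta$.

Let $c_+=\sup u_0+\beta$, $c_-=\inf u_0-\beta$ and $\Theta=c_+-c_-$. For either sign, set
\[
w=\pm\frac{c_\pm-u}\Theta,\qquad z=\pm\frac{\lambda f(c_\pm)-v}\Theta,\qquad Z=(w,\delta z),\qquad w_k=w(k,\cdot).
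\]
Then $(w,z)$ solves \eqref{JX} with flux $\lambda g$, where $g(w)=\pm\big(f(c_\pm)-f(c_\pm\mp\Theta w)\big)/\Theta$ vanishes at $0$. The two functions $w$ add up to $1$, and $w_0\geq\sigma\triangleq\beta/(2M+2)$.

We prove by induction on $k$ that the solution exists on $[0,k]$ and that, for both signs,
\begin{equation}\label{Hk}
w_k>0,\qquad[Z(k)](y)\leq Kw_k(x)\quad\text{whenever }|x-y|\leq1.
\end{equation}
We choose $K$ first, and then $\delta,\lambda\leq\frac12$ small in terms of $K$. Constants denoted by $C$ depend only on $d,f,M,\beta$. Those denoted by $C_K$ may also depend on $K$. None depends on $\delta$, $\lambda$ or $k$. For $k=0$, \eqref{Hk} holds as soon as $K\geq C$. Assume it holds up to $k$, and put $m=k+1$.

\medskip\noindent\underline{Step 1: One time step.}
Let $j\leq k$. Then $w_j<1$ and $w_j(y)\leq K^{1+|x-y|}w_j(x)$, so $\Gamma_t*w_j\leq C_Kw_j$ for $t\leq2$. For small $\lambda$, Lemma \ref{Loc} applies on $[j,j+2]$ with $\varpi=Kw_j$. Together with \eqref{L1} and \eqref{L2}, it gives
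\begin{equation}\label{one}
\begin{aligned}
{}[Z(j+t)]&\leq C_Kw_j,&&0\leq t\leq2,\\
{}[Z(j+t)-(e^{t\Delta}w_j,0)]&\leq C_K(\delta+\lambda)w_j,&&1\leq t\leq2.
\end{aligned}
\end{equation}
Also, $e^{t\Delta}w_j\geq(CK)^{-1}w_j$ for $1\leq t\leq2$. Hence, for small $\delta$ and $\lambda$,
\begin{equation}\label{two}
\tfrac12e^{t\Delta}w_j\leq w(j+t)\leq2e^{t\Delta}w_j,\qquad1\leq t\leq2.
\end{equation}
This holds for both signs, so $2^{-m}\sigma\leq w_m<1$.

Applying \eqref{N1} to $e^\Delta w_k-e^\Delta w_k(y)$ gives $[e^\Delta w_k](y)\leq Ce^\Delta w_k(y)+C_K\delta w_k(y)$. With \eqref{one} and \eqref{two}, we obtain
\begin{equation}\label{three}
[Z(m)]\leq Cw_m.
\end{equation}

\medskip\noindent\underline{Step 2: A weak Harnack inequality.}
We claim that, for $0\leq j\leq m$ and all $x,y$,
\begin{equation}\label{weak}
w_j(y)\leq Ce^{3(|x-y|+m-j)}w_m(x)^{2/3}.
\end{equation}
Let $i=\lceil|x-y|\rceil+m-j+1$. If $i>j$, then $m<2i$, and the claim follows from $w_m\geq4^{-i}\sigma$ and $w_j<1$.

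Otherwise, let $h=w_{j-i}$. We iterate \eqref{two} and use $H_{i'}\geq2^{-d/2}H_i$ for $i\leq i'\leq2i$. This gives
\[
w_j\leq2^ie^{i\Delta}h,\qquad e^{i\Delta}h\leq2^{2i+d/2}w_m.
\]
As in the Gaussian case of F.-Y. Wang's Harnack inequality \cite{WF}, H\"older's inequality and $h\leq1$ yield
\[
e^{i\Delta}h(y)\leq\big(e^{i\Delta}h^{3/2}(x)\big)^{2/3}\Big(\int\frac{H_i(y-\zeta)^3}{H_i(x-\zeta)^2}\,d\zeta\Big)^{1/3}\leq\big(e^{i\Delta}h(x)\big)^{2/3}e^{|x-y|^2/2i}.
\]
Since $|x-y|\leq i$ and $2^{7/3}e^{1/2}<e^3$, this proves \eqref{weak}.

\medskip\noindent\underline{Step 3: The kernel with drift.}
Put $b=\lambda g'(0)$ and $F=\lambda g(w)-bw$. We may assume $|b|\leq1$. Then
\[
(\mathcal L+b\cdot\nabla)w=-\dv F.
\]
Substitution shows that the propagator of this operator has the kernel
\[
G_b(t,x)=e^{b\cdot x/2-\gamma_bt}\mu^{d-1}G(\mu t,\mu x),\qquad\mu=\sqrt{1-\delta^2|b|^2}\geq\tfrac{\sqrt3}2,\qquad\gamma_b=\frac{1-\mu}{2\delta^2}\in[0,1].
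\]
Split it accordingly as $P_b+W_b$, and let $\widetilde\Gamma_t(x)=e^{|x|/2}\Gamma_{\mu t}(\mu x)$. There is $B=B(d)\geq1$ such that
\begin{equation}\label{mom}
\int e^{6|x|}\widetilde\Gamma_t(x)\,dx\leq Ce^{Bt}.
\end{equation}
Since $[e^{b\cdot(x-\cdot)/2}h](y)\leq Ce^{|x-y|/2}[h](y)$, Lemma \ref{Green} and \eqref{N3} give
\begin{equation}\label{drift}
\begin{gathered}
|W_bh|+|\delta\nabla W_bh|+|\delta^2W_b'h|\leq Ce^{-t/5\delta^2}\,\widetilde\Gamma_t*[h],\\
|\nabla G_bh|\leq C(1+t^{-1/2})\,\widetilde\Gamma_t*[h].
\end{gathered}
\end{equation}
For $t\geq1$, we also have $|P_b|+|\nabla P_b|+|\partial_tP_b|\leq C\widetilde\Gamma_t$. If $\delta\leq1/(12B)$, Lemma \ref{Green}(iii) gives
\begin{equation}\label{logP}
P_b>0,\qquad|\nabla P_b|+|\partial_tP_b|\leq CP_b\qquad\text{for }t\geq1,\ |x|\leq6Bt.
\end{equation}

\medskip\noindent\underline{Step 4: The full Harnack inequality.}
Fix $x_0$ and let $w_*=w_m(x_0)$. We show that
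\begin{equation}\label{full}
w_m(x)\leq Cw_*\qquad\text{for }|x-x_0|\leq1.
\end{equation}
This is clear if $w_*\geq\sigma^2$. Otherwise, $w_*\geq2^{-m}\sigma$ implies $\log(1/w_*)\leq2m$. The integer $T=\lceil\frac1{3B}\log\frac1{w_*}\rceil$ then satisfies
\[
1\leq T\leq m,\qquad e^{BT}\leq Cw_*^{-1/3},\qquad e^{-3BT}\leq w_*.
\]
Duhamel's formula from time $m-T$ reads
\[
w_m=(G_b+\delta^2G_b')(T)w_{m-T}-\delta^2\dv G_b(T)z(m-T)-\int_0^T\dv G_b(s)F(m-s)\,ds.
\]
We evaluate it at a point $x$ with $|x-x_0|\leq1$, and discard three contributions.

\begin{itemize}
\item \emph{The source.} Let $t\in[j,j+1]$ with $m-T\leq j\leq k$. By \eqref{N2} and \eqref{one}, $[F(t)]\leq\lambda C_Kw_j^2\leq w_j^2$ for small $\lambda$. Hence \eqref{weak} gives
\[
[F(t)](y)\leq Ce^{6(|y-x_0|+T)}w_*^{4/3}.
\]
We take $B$ large enough from the start that \eqref{mom} holds with $B-6\geq1$ in place of $B$. By \eqref{drift}, the time integral is then at most $Ce^{BT}w_*^{4/3}\leq Cw_*$.

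\item \emph{The wave part.} Since $[Z(m-T)]\leq K$, it contributes at most $CKe^{BT-T/5\delta^2}$. For small $\delta$, this is at most $Ce^{-3BT}\leq Cw_*$.

\item \emph{The tail of $P_b$.} Let $\Omega=B(x_0,4BT+1)$. By \eqref{mom}, the complement of $\Omega$ contributes at most $C(1+\delta K)e^{-4BT}e^{BT}\leq Cw_*$.
\end{itemize}

For $y\in\Omega$, we have $|x-y|\leq6BT$, so \eqref{logP} applies. Moreover, $|\delta z(m-T)|\leq Kw_{m-T}$. Setting
\[
I(x)=\int_\Omega P_b(T,x-y)\,w_{m-T}(y)\,dy>0,
\]
we obtain, for small $\delta$,
\[
|w_m(x)-I(x)|\leq C(\delta^2+\delta K)I(x)+Cw_*\leq\tfrac12I(x)+Cw_*.
\]
At $x=x_0$, this gives $I(x_0)\leq Cw_*$. By \eqref{logP}, $I(x)\leq CI(x_0)$. This proves \eqref{full}.

\medskip\noindent\underline{Step 5: Conclusion.}
The constants in \eqref{three} and \eqref{full} do not depend on $K$. If $K$ is at least their product, \eqref{Hk} holds at time $m$. All the smallness conditions above are met for one fixed $\delta$ and all $\lambda\leq\lambda_0$, independently of $k$. Take $\var_0=\delta\lambda_0$.

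The uniform bound on $|U|_\infty$ follows from \eqref{one}. By \eqref{two}, both functions $w$ are positive for all $t\geq1$. In the original variables, this is \eqref{maxp} for $t\geq\var^2/\delta^2$.\qed

\subsection{The hybrid framework: proof of Theorem \ref{T3}}\label{sec33}
By \eqref{N1} and Bernstein's inequality, $|\ddj g|_\infty\lesssim2^{jd/p}\|\ddj g\|_{L^p}$ for $j\leq J$. By scaling, $|\ddj g|_\infty\lesssim2^{jd/2}\|\ddj g\|_{L^2}$ for $j\geq J-1$. Also, \eqref{KT} gives $\|g\|_{BMO^{-1}}\lesssim\sum_j2^{-j}\|\ddj g\|_{L^\infty}$. Thus both quantities in \eqref{data1} are $\mathcal O(\cX_{p,0})$, for every $p$. When $\cX_{p,0}$ is small, Theorem \ref{T1} provides the unique global solution as the limit of the Picard iterates.

\medskip\noindent\textbf{\emph{Proof of (i).}}
Consider \eqref{JX} with a given source $F$ in place of $f(u)$. As in \cite[Section 3]{CSZ}, its solution satisfies
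\begin{equation}\label{linhyb}
\cX_p\lesssim\cX_{p,0}+\|F\|_{L^1(\BB^0)}+\|F\|_{L^1(\BB^1)}.
\end{equation}
We give a short proof. Let $\lambda_j=\min\{2^j,1/\var\}$, and measure $g_j=\ddj g$ in $L^p$ if $j\leq J$ and in $L^2$ if $j\geq J-1$. Lemma \ref{Green}, with four extra derivatives placed on $P$, shows that $G(t)$ and $S_{11}(t)$ have norm $\mathcal O((1+\lambda_j^2t)^{-2})$ on these blocks. In the $L^2$ case, so does all of $S(t)$. Therefore
\[
\|u_j\|_{L^\infty_t}+\lambda_j^2\|u_j\|_{L^1_t}+\lambda_j\var^2\|v_j\|_{L^\infty_t}+\lambda_j\|v_j\|_{L^1_t}\lesssim\|u_{0,j}\|+\lambda_j\var^2\|v_{0,j}\|+\lambda_j\|F_j\|_{L^1_t}.
\]
In the $L^p$ case, the bound on $v_j$ comes from $\var^2\partial_tv_j+v_j=F_j-\nabla u_j$. We multiply by $(1+\lambda_j^{-1})2^{jd/p}$, respectively by $(1+\lambda_j^{-1})2^{jd/2}$, and sum to get \eqref{linhyb}.

Interpolation gives $\|u\|_{L^2(\BB^0)}+\|u\|_{L^2(\BB^1)}\lesssim\cX_p$. By \eqref{linhyb} and Lemma \ref{Comp}, the norms of the iterates obey
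\[
\cX_p^{(k+1)}\leq C\cX_{p,0}+C\big(\cX_p^{(k)}\big)^2
\]
as long as they are at most $1$. They therefore stay below $2C\cX_{p,0}$, and Fatou's lemma passes this bound to the limit. By the equations, each dyadic block is continuous in time. The $\widetilde L^\infty$ bound then gives continuity in $\BB^{-1}\times\BB^0$.\qed

\medskip\noindent\textbf{\emph{Proof of (ii).}}
Here constants may depend on $\var$ and on the data. The symbol $\chi_h=1-\chi(2^{1-J}\cdot)$ of $\sum_{j\geq J-1}\ddj$ vanishes exactly on a closed ball. Choose $\xi_0$ in the interior of this ball, with $2\xi_0$ outside it. Let $\phi\geq0$ be a nonzero Schwartz function with spectrum in a small enough ball around $0$, and set
\[
h=\phi*(1+|x|)^{-d/4},\qquad u_0=c\,h\cos(\xi_0\cdot x),\qquad v_0=0.
\]
Then $h\sim(1+|x|)^{-d/4}$, so $h\in L^p$ and $h^2\notin L^2$. The spectrum of $u_0$ avoids the origin and the support of $\chi_h$. Thus $\cX_{p,0}$ is finite and proportional to $c>0$.

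All derivatives of $h$ are $\mathcal O(h)$, so Lemma \ref{Loc} applies with $\varpi=Ch$. Moreover, $S_{11}(t)u_0-u_0$ is the convolution of $u_0$ with a Schwartz function of size $\mathcal O(t)$. For small $t$, we deduce
\[
|u(t)-u_0|\leq C\sqrt t\,h,\qquad|u(t)^2-u_0^2|\leq C\sqrt t\,h^2.
\]
Let $\Pi$ be a smooth Fourier cut-off around $2\xi_0$, compactly supported in $\{\chi_h>0\}$, such that $\Pi u_0^2=\frac{c^2}4h^2e^{2{\rm i}\xi_0\cdot x}$. Then
\[
\Big|\int_0^t\Pi(u^2)\,ds\Big|\geq t\Big(\frac{c^2}4-C\sqrt t\Big)h^2,
\]
so this integral is not in $L^2$ for small $t>0$. By \eqref{JX}, it equals $\var^2\Pi v_1(t)+\int_0^t\Pi(\partial_1u+v_1)\,ds$. It would thus belong to $L^2$ if $\|U\|^h$ were bounded on $[0,t]$.\qed

\section{Strong relaxation limit}\label{sec4}
Let the data be as in Theorem \ref{T4}. We assume that $u$ and $u^*$ exist on $[0,T]$ and that, for some $M_1$, $T_0\geq1$ and $\eta_2\leq1$,
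\begin{equation}\label{H}
\begin{aligned}
&|u(t)|_p+|u^*(t)|_p\leq M_1\omega_p(t),&&0\leq t\leq T,\quad q\leq p\leq\infty,\\
&N(t)\triangleq|u(t)|_\infty+|u^*(t)|_\infty\leq\eta_2t^{-1/2},&&T_0\leq t\leq T.
\end{aligned}
\end{equation}
Implicit constants may now depend on $M,M_1,T_0,q,\gamma$, but not on $T$ or $\var$. All times considered lie in $[0,T]$. Young's inequality, applied separately for $s\leq t/2$ and $s\geq t/2$, shows that
\begin{equation}\label{Young}
\|h\|_{L^p}\leq\omega_p(s)\ \text{ for all }p\geq q\quad\Longrightarrow\quad\|\Gamma_{t-s}*h\|_{L^p}\leq C(d)\,\omega_p(t)\ \text{ for all }p\geq q.
\end{equation}
Put $e=u-u^*$ and $F=f(u)-f(u^*)$. Then
\begin{equation}\label{err}
e=e_1+e_2+\cB F,\qquad e_1=u_L-e^{t\Delta}u_0^*,\qquad e_2=(\cB-\cB_0)f(u^*).
\end{equation}

\begin{Prop}\label{short}
Assume \eqref{H}. For $q\leq p\leq\infty$,
\begin{equation}\label{src}
|e_1(t)|_p+|e_2(t)|_p\lesssim\var^2t^{-1}\omega_p(t),
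\end{equation}
and $|e(t)|_p\lesssim\Lambda\var^2/t$ for $t\leq2T_0$. If $p\geq\max\{q,d\}$, then also $\int_0^t|e|_p\,ds\lesssim\Lambda\var^2$ for $t\leq2T_0$.
\end{Prop}
\begin{proof}
\emph{The term $e_1$.} We have
\[
e_1=(S_{11}-e^{t\Delta})u_0+(S_{12}+\var\dv e^{t_\var\Delta})(\var v_0).
\]
Its bound in \eqref{src} follows from \eqref{L2} and \eqref{Young}.

We next integrate it in time, for $p\geq\max\{q,d\}$. The term with $v_0$ gives $\mathcal O(\var^2)$, because $\int_0^\infty\theta^3dt=2\var^2$. Split
\[
u_0=\dot S_0u_0+\sum_{1\leq2^j\leq1/\var}\ddj u_0+\dv g,\qquad\var^{-1}|g|_p+|\dv g|_p\lesssim1.
\]
On $[0,2T_0]$, the first and last pieces give $\mathcal O(\var^2)$, by \eqref{L4} and \eqref{L3}. For the middle pieces, the same two estimates give
\[
|(S_{11}-e^{t\Delta})\ddj u_0|_p\lesssim\var^2\min\{4^j,2^{-j}t^{-3/2}\}\,\|\ddj u_0\|_{L^p}.
\]
The minimum has time integral $3$. Hence $\int_0^{2T_0}|e_1|_p\,dt\lesssim\Lambda\var^2$.

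\emph{The term $e_2$.} By \eqref{H}, $|u^*(t)|_\infty\lesssim(1+t)^{-1/2}$. Interior parabolic estimates for \eqref{VCL} on cylinders of radius comparable to $\sqrt t$ give, for every $k$,
\[
\|\nabla^ku^*(t)\|_{L^\infty}\lesssim t^{-k/2}(1+t)^{-1/2},\qquad\|\nabla^ku^*(t)\|_{L^p}\lesssim t^{-k/2}\omega_p(t).
\]
For the second bound, one writes $f(u^*)=\tilde f(u^*)u^*$ and regards \eqref{VCL} as a linear equation, whose coefficients are controlled by the first. By \eqref{N1},
\[
|\nabla^kf(u^*(t))|_p\lesssim t^{-k/2}(1+t)^{-1/2}\omega_p(t),\qquad t\geq\var^2.
\]
Let $t\geq2\var^2$. On $[0,t/2]$ we use \eqref{L2} and \eqref{Young}. On $[t/2,t]$ we use \eqref{L4} with $g=\dv f(u^*(s))$. This yields
\[
|e_2(t)|_p\lesssim\omega_p(t)\Big(\var^2t^{-3/2}\int_0^t\frac{ds}{\sqrt{1+s}}+\int_{t/2}^t\frac{e^{(s-t)/\var^2}}{\sqrt{s(1+s)}}\,ds\Big)\lesssim\frac{\var^2\omega_p(t)}{\sqrt{t(1+t)}}.
\]
For $t\leq2\var^2$, the same bound follows from $|e_2|_p\lesssim\sqrt t$. This proves \eqref{src}, and the time integral of $|e_2|_p$ up to $2T_0$ is $\mathcal O(\var^2)$.

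\emph{Bounded times.} Let $h_p=|e_1|_p+|e_2|_p$. Since $|F|_p\lesssim|e|_p$, the singular Gr\"onwall lemma gives
\[
|e(t)|_p\lesssim h_p(t)+\int_0^t(t-s)^{-1/2}h_p(s)\,ds,\qquad t\leq2T_0.
\]
For $p\geq\max\{q,d\}$, the two remaining claims follow by splitting the integral at $t/2$ and by Fubini's theorem. For the other values of $p$, insert $|F|_p\lesssim|e|_\infty$ into \eqref{err} and split in the same way.
\end{proof}

\section{Uniform time asymptotics}\label{sec5}
\subsection{Enhanced decay of the difference}
\begin{Prop}\label{long}
There is $\eta_2>0$, depending on $M_1$ and $\gamma$ but not on $T_0$, such that \eqref{H} implies \eqref{rate} on $(0,T]$.
\end{Prop}
\begin{proof}
By Proposition \ref{short}, it suffices to consider $t\geq2T_0$. Let $\rho\geq\max\{q,d\}$ be such that $\frac1r\triangleq\frac1q+\frac1\rho\leq1$. Splitting $\cB F$ at $t/2$, we get
\begin{equation}\label{star}
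|e(t)|_p\leq C\var^2t^{-1}\omega_p(t)+C_1t^{-\frac12-\frac d{2\rho}}\omega_p(t)\int_0^{t/2}|F|_r\,ds+C_1\sup_{t/2\leq s\leq t}\sqrt s\,N(s)|e(s)|_p,
\end{equation}
where $C_1$ does not depend on $T_0$. By \eqref{N2}, H\"older's inequality and Proposition \ref{short},
\[
\int_0^{T_0}|F|_r\,ds\lesssim\int_0^{T_0}|e|_\rho\,ds\lesssim\Lambda\var^2.
\]

First take $\rho=\infty$ and $0\leq\gamma_0<\frac12$. Let $Q$ be the supremum of $t^{\gamma_0}|e(t)|_p/\omega_p(t)$ over $T_0\leq t\leq T$ and $p\geq q$. For $s\geq T_0$, we have $|F|_q\leq C_1\eta_2Qs^{-1/2-\gamma_0}$. Thus \eqref{star} gives
\[
Q\leq C\Lambda\var^2+C(C_1,\gamma_0)\,\eta_2Q.
\]
For small $\eta_2$, it follows that
\begin{equation}\label{g0}
|e(t)|_p\lesssim\Lambda\var^2t^{-\gamma_0}\omega_p(t),\qquad t\geq T_0.
\end{equation}
This settles the case $q\geq d$.

If $q<d$, take $\rho=\max\{d,\frac q{q-1}\}$, so that $\gamma=\frac12+\frac d{2\rho}$. Let $\kappa=\frac d{2q}-\frac12>0$. Suppose that \eqref{g0} holds for some $\gamma_0<\gamma$, and put $\gamma_1=\min\{\gamma,\gamma_0+\frac\kappa2\}$. For $T_0\leq s\leq t$, we have $\sqrt s\,N(s)\lesssim s^{-\kappa}$ and
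\[
|F(s)|_r\lesssim\omega_\rho(s)|e(s)|_q\lesssim\Lambda\var^2s^{\gamma-\gamma_0-1-\kappa}\leq\Lambda\var^2t^{\gamma-\gamma_1}s^{-1-\kappa/2}.
\]
By \eqref{star}, \eqref{g0} holds with $\gamma_1$. Starting from $\gamma_0=0$, we reach $\gamma$ in finitely many steps.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
\emph{Case (a).} The Picard iterates in Theorem \ref{T1} satisfy $[f(u(s))]\leq C_M\cE_0s^{-1/2}[u(s)]$. By \eqref{master} and \eqref{Young}, the quantities $Q_k=\sup_{t,\,p\geq q}|U^{(k)}(t)|_p/\omega_p(t)$ obey
\[
Q_{k+1}\leq CM+C_M\cE_0Q_k.
\]
This gives \eqref{decay}. Next, $\|u_0^*\|_{BMO^{-1}}+\var|u_0^*|_\infty\lesssim\cE_0$ and $|u_0^*|_p\lesssim M$. The same construction, with $e^{t\Delta}$ and $\cB_0$, therefore gives the same bounds for $u^*$. Hence \eqref{H} holds with $M_1=CM$, $T_0=1$ and $\eta_2=C\cE_0$, and Proposition \ref{long} yields \eqref{rate}.

\emph{Case (b).} Lemma \ref{Loc} gives $|U|_p+|u^*|_p\leq CM$ on an interval $[0,t_1]$, with $t_1=t_1(M)\leq1$. Parabolic regularity and \eqref{N1} then give $|u^*(t)|_p\leq M^*\omega_p(t)$ for all $t$, with $M^*=M^*(M)$. Let $M_2=M^*+C_2M+2$, where $C_2=C_2(d,n)$ is large.

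Suppose that $|U|_p\leq M_2\omega_p$ on $[0,T]$ for all $p\geq q$, with $T\geq t_1$. Lemma \ref{Loc} extends the solution to $[0,T+t_2]$, where $t_2=t_2(M_2)\leq1$, with $CM_2$ in place of $M_2$. Since $q<d$, \eqref{H} holds on this interval with $M_1=CM_2+M^*$, with $\eta_2$ from Proposition \ref{long}, and with $T_0=T_0(M,q)$ large. As $\Lambda\var^2\to0$, we get $|e|_p\leq\omega_p$ on $[t_1,T+t_2]$ for small $\var$.

Using $\var^{-1}\theta^2\leq\var^{1/2}t^{-3/4}$ in \eqref{Duh}, we also get
\[
|\var v(t)|_p\leq\Big(CM+C_{M_1}\var^{1/2}\int_0^t(t-s)^{-3/4}(1+s)^{-1/2}ds\Big)\omega_p(t)\leq(CM+1)\,\omega_p(t).
\]
Thus $|U|_p\leq M_2\omega_p$ on $[0,T+t_2]$. The smallness of $\var$ does not depend on $T$, so induction proves \eqref{decay} and \eqref{rate}.

\emph{The datum $u_0^*=u_0$.} The contribution of $v_0$ to $e_1$ is now $S_{12}(\var v_0)$. By \eqref{L1}, its norm is at most $C\var^2t^{-1/2}(|v_0|_q+|v_0|_\infty)\omega_p(t)$. The proofs are otherwise unchanged, with $\rho=\infty$ throughout Proposition \ref{long}.\qed

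\appendix
\section{Appendix}
\subsection{Proof of Lemma \ref{Green}}
By scaling, let $\var=1$. Put $\nu=\frac{d-1}2$ and
\[
R_0(t)=\frac{\sin(t|D|)}{|D|},\qquad R_k(t)=\int_0^tR_0(t-s)R_{k-1}(s)\,ds.
\]
Since $e^{t/2}G$ solves $(\partial_t^2-\Delta-\frac14)y=0$, we have $G=e^{-t/2}\sum_{k\geq0}4^{-k}R_k$. The kernel of $R_k$ is the forward fundamental solution of $(\partial_t^2-\Delta)^{k+1}$ and is supported in $\{|x|\leq t\}$. For $k>\nu$, M.~Riesz's formula \cite{Ri} states that it equals
\[
\frac{(t^2-|x|^2)_+^{k-\nu}}{2^{2k+1}\pi^\nu\,k!\,\Gamma(k+1-\nu)},
\]
where $\Gamma$ is Euler's function.

Let $W$ be the part of the series with $k<d+10$, and $P$ the rest. The symbols of $R_k$, $\nabla R_k$ and $R_k'$ are $\mathcal O((1+t)^{2k+1})$, and $\mathcal LW$ is a multiple of $e^{-t/2}R_{d+9}$. This proves (i).

We have $P=e^{-t/2}\Phi(t^2-|x|^2)$, where $\Phi\in C^8(\R)$ vanishes on $\R_-$ and is positive on $(0,\infty)$. Up to finitely many powers of $\rho$, the function $\Phi(\rho^2)$ equals $\frac12(4\pi\rho)^{-\nu}I_{-\nu}(\rho/2)$. The asymptotic expansion of the Bessel function, which may be differentiated, gives for $\rho\geq\frac12$
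\begin{equation}\label{Bessel}
\Phi(\rho^2)=(4\pi\rho)^{-d/2}e^{\rho/2}(1+h(\rho)),\qquad1+h\sim1,\qquad|h^{(k)}(\rho)|\lesssim\rho^{-1-k}.
\end{equation}

Let $t\geq1$, $|x|\leq t/2$ and $\rho=\sqrt{t^2-|x|^2}$. Then
\[
\nabla\log P=-\frac x\rho\Big(\frac12+\mathcal O(\rho^{-1})\Big),\qquad\partial_t\log P=\frac{t-\rho}{2\rho}+\mathcal O(\rho^{-1}),
\]
which proves (iii). In the same region,
\[
P=H_t\,(1+E),\qquad1+E=(t/\rho)^{d/2}e^{-(t-\rho)^2/4t}(1+h(\rho)).
\]
With $\zeta=|x|^2/t$, one has $\rho/t=\sqrt{1-\zeta/t}$ and $(t-\rho)^2/t=\zeta^2t^{-1}(1+\rho/t)^{-2}$. Consequently,
\[
|\partial_t^l\partial^\alpha E|\lesssim t^{-1-l-|\alpha|/2}(1+\zeta)^C,
\]
which gives (ii) in this region.

If $t\geq1$ and $|x|\geq t/2$, then \eqref{Bessel} shows that $P$ and its derivatives are $\mathcal O(e^{-t/20}\mathbf 1_{|x|\leq t})$. They are thus bounded by $Ce^{-ct}\Gamma_t$, and so are the derivatives of $H_t$. Finally, for $t\leq1$, $P$ and its derivatives are bounded and supported in the unit ball. This completes the proof of (ii).\qed

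\subsection{Composition estimates in hybrid Besov spaces}
By a dyadic dilation, we may assume that $J=0$, so that $\var\sim1$. Let $\chi_\ell=\chi(\cdot/2)$ and $\chi_h=1-\chi(2\,\cdot)$. These are the symbols of $\sum_{j\leq0}\ddj$ and $\sum_{j\geq-1}\ddj$.

\begin{Lemma}\label{Comm}
Let $\psi\in\{\chi_\ell,\chi_h\}$, $1\leq r<\infty$, $N\geq1$ and $0<\mu\leq1$. Assume that $\|\partial^\alpha g\|_{L^\rho}\leq\mu^{|\alpha|}A_\rho$ for $|\alpha|\leq N$ and $\rho\in\{2r,\infty\}$. Then
\[
\|\psi(D)(gz)\|_{L^r}\lesssim A_\infty\|\psi(D)z\|_{L^r}+\mu^NA_{2r}\|z\|_{L^{2r}}.
\]
\end{Lemma}
\begin{proof}
The radial profile $\Psi\geq0$ of $\psi$ is monotone. Each point $s$ is therefore the end of a half-line on which $\Psi\leq\Psi(s)$. The Landau-Kolmogorov inequality on that half-line gives $|\Psi^{(k)}(s)|\leq C_{k,L}\Psi(s)^{1-k/L}$ for every $L>k$. Hence
\[
|\partial^\alpha\psi|\leq C_{\alpha,\kappa}\,\psi^{1-\kappa}\qquad\text{for all }0<\kappa<1.
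\]

For $\alpha\neq0$, let $m_\alpha=\partial^\alpha\psi/(\psi+\mu^N)$, which is supported in a fixed compact set. Its derivatives of order at most $d+1$ are sums of products of at most $d+2$ functions $m_{\alpha'}$. Each factor is $\mathcal O(\mu^{-N\kappa})$. Choosing $\kappa=\frac1{N(d+2)}$, we get $\|\mathcal F^{-1}m_\alpha\|_{L^1}\lesssim\mu^{-1}$. Since
\[
(\partial^\alpha\psi)(D)z=m_\alpha(D)\psi(D)z+\mu^Nm_\alpha(D)z,
\]
each product $\partial^\alpha g\,(\partial^\alpha\psi)(D)z$ with $|\alpha|<N$ satisfies the desired bound.

Up to a Dirac mass, the kernel of $\psi(D)$ is a Schwartz function. By Taylor's formula, $\psi(D)(gz)$ is thus a linear combination of these products, plus a remainder of $L^r$-norm at most $C\|\nabla^Ng\|_{L^{2r}}\|z\|_{L^{2r}}$.
\end{proof}

\begin{Lemma}\label{Comp}
Let $d\geq1$, $1\leq p\leq4$ and $s\in\{0,1\}$. If $\|u\|_{\BB^0}\leq1$, then $\|f(u)\|_{\BB^s}\lesssim\|u\|_{\BB^0}\|u\|_{\BB^s}$.
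\end{Lemma}
\begin{proof}
Write $u_k=\dot\Delta_ku$, $\mathcal N=\|u\|_{\BB^0}\|u\|_{\BB^s}$ and $N=2d+1$. We have $\ddj=\ddj\chi_\ell(D)$ for $j<0$ and $\dot\Delta_0=(1-\chi(D))\chi_\ell(D)$. Together with Plancherel's theorem, this gives
\begin{equation}\label{red}
\sum_{j\leq0}2^{j(\frac dp+s)}\|\ddj g\|_{L^p}\lesssim\|\chi_\ell(D)g\|_{L^p},\qquad\|\chi_h(D)g\|_{L^2}\lesssim\|g\|^h\lesssim\|\chi_h(D)g\|_{H^d}.
\end{equation}

We use Meyer's telescoping series (see \cite[Theorem 2.61]{BCD}). The functions $F_k=f(\dot S_{k+1}u)-f(\dot S_ku)$ satisfy $\|\partial^\alpha F_k\|_{L^r}\lesssim2^{k|\alpha|}\|u\|_{L^\infty}\|u_k\|_{L^r}$. Hence $\|F_k\|_{\dot B^\sigma_{r,1}}\lesssim2^{k\sigma}\|u\|_{L^\infty}\|u_k\|_{L^r}$ for $\sigma>0$. Summing over $k<0$ and over $k\geq0$, we find
\begin{equation}\label{std}
\|f(u^\ell)\|_{\dot B^{d/p+s}_{p,1}}+\|f(u)-f(u^\ell)\|_{\dot B^{d/2}_{2,1}}\lesssim\mathcal N.
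\end{equation}
Likewise, $g_l=f'(\dot S_{l+1}u)-f'(\dot S_lu)$ satisfies
\begin{equation}\label{gl}
\|\partial^\alpha g_l\|_{L^r}\lesssim2^{l|\alpha|}\|u_l\|_{L^r},\qquad f'(\dot S_ku)=\sum_{l<k}g_l.
\end{equation}
Two terms remain to be estimated.

\emph{Low frequencies of $f(u)-f(u^\ell)$.} This function equals $\sum_{l<0}g_lu^h+\mathcal O(|u^h|^2)$. We have $\|u^h\|_{L^{2p}}\lesssim\|u\|^h$ and $\chi_\ell(D)u^h=\dot\Delta_0u$. Lemma \ref{Comm} with $\mu=2^l$ gives
\[
\|\chi_\ell(D)(f(u)-f(u^\ell))\|_{L^p}\lesssim\sum_{l<0}\big(\|u_l\|_{L^\infty}\|\dot\Delta_0u\|_{L^p}+2^{Nl}\|u_l\|_{L^{2p}}\|u\|^h\big)+(\|u\|^h)^2\lesssim\mathcal N.
\]

\emph{High frequencies of $f(u^\ell)$.} Taylor's formula gives $f(u^\ell)=\sum_{l\leq k<0}g_{l,k}u_k$, where $g_{l,k}=g_l$ for $l<k$ and
\[
g_{k,k}=\int_0^1(1-\tau)f''(\dot S_ku+\tau u_k)u_k\,d\tau.
\]
All the $g_{l,k}$ obey the bound in \eqref{gl}. By Leibniz's rule and Lemma \ref{Comm} with $r=2$,
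\[
\|\chi_h(D)(g_{l,k}u_k)\|_{H^d}\lesssim\|u_l\|_{L^\infty}\|\chi_h(D)u_k\|_{L^2}+2^{Nl}\|u_l\|_{L^4}\|u_k\|_{L^4}.
\]
The first term vanishes for $k\leq-3$, and its sum is at most $C\|u\|_{\BB^0}\|u\|^h$. In the second term, $p\leq4$ allows us to replace $L^4$ by $L^p$, and $2^{Nl}\leq2^{ld/p}2^{k(d/p+s)}$. Its sum is therefore at most $C\mathcal N$.

Combining these two bounds with \eqref{red} and \eqref{std} completes the proof.
\end{proof}

\end{document}
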